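\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iso}{\cong}
\newcommand{\arr}{\rightarrow}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\title{Graph incidence groups without complete rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graph incidence games are the linear system games in which each variable occurs
in two equations. Their perfect strategies are governed by graph incidence
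groups, which Arkhipov's theorem suggests should be algorithmically tame.
Paddock, Russo, Silverthorne, and Slofstra asked whether one of these groups can
fail to have a complete rewriting system. We show that this happens. There is a
graph on $14$ vertices whose group has infinite-dimensional third cohomology.
This group has no finite complete rewriting system on any generating set, and is
neither automatic nor $\CAT$, although its word problem is solvable. For a second
graph, on $12$ vertices, the Dehn function is at least cubic. Each graph becomes
planar when one edge is deleted. In contrast, the group of a connected planar
graph has index two in a right-angled Coxeter group. We do not determine whether
the word problem is solvable for every graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear system over $\Z_2$ defines a nonlocal game, in which two separated
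players must give consistent assignments to the variables of two equations. Some
systems with no solution, such as the Mermin-Peres magic square
\cite{Mer90,Per91}, give games that entangled players can always win. The perfect
strategies of a linear system game are described by a finitely presented group,
its \emph{solution group} \cite{CM14,CLS17}. Every finitely presented group is a
subgroup of a solution group \cite{Slo20}, and many basic properties of solution
groups are undecidable \cite{Slo20,DS26}.

Much more can be said when each variable occurs in exactly two equations. The
system is then given by a graph $G$ and a colouring $b : V(G) \arr \Z_2$, and its
solution group is the \emph{graph incidence group} $\Gamma(G,b)$. For connected
$G$, Arkhipov \cite{Ark12} showed that the game has a perfect quantum strategy but
no perfect classical strategy exactly when $b$ has odd parity and $G$ is
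nonplanar. Paddock, Russo, Silverthorne, and Slofstra \cite{PRSS23} extended this
by showing that quotient closed properties of $\Gamma(G,b)$ are determined by
finitely many forbidden minors. Later work on these groups includes the small
cancellation results of Slofstra and Zhang \cite{SZ24}, and magic rectangles have
recently been constructed modulo odd primes \cite{DDZ26}.

The forbidden minor method says nothing about properties that do not pass to
quotients, and these include the main algorithmic properties of a group. The
authors of \cite{PRSS23} raise the question of whether the word problem for
$\Gamma(G,b)$ is always decidable. Their tool for computing in infinite examples
is a complete rewriting system, and they report finding one for every cubic graph
on at most ten vertices other than the Petersen graph. Problem~6.3 of their paper
asks if there is a graph incidence group that has none. In this paper we solve
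that problem.

Let $G_1$ be the following graph. Draw four concentric triangles, and join
corresponding vertices of consecutive triangles. Call the vertices of the
innermost triangle $v_1,v_2,v_3$. Subdivide the edge $v_3v_1$ and the
corresponding edge of the outermost triangle, and join the two new vertices. The
result is a simple graph with $14$ vertices, $24$ edges, and maximum degree four.

\begin{theorem}\label{thm:main}
    Let $G$ be $G_1$, or any graph containing $G_1$ as a subgraph in which
    $v_1,v_2,v_3$ still have degree three. Then $H^3(\Gamma(G,b);\Z_2)$ is
    infinite-dimensional for every colouring $b$. Consequently $\Gamma(G,b)$ is
    not of type $\FP_3$, has no finite complete rewriting system on any
    generating set, is not automatic, and does not act properly and cocompactly
    on a $\CAT$ space.
\end{theorem}

So the Knuth-Bendix procedure never halts on these groups, whatever generators
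and reduction order are chosen. This is not caused by undecidability: we show in
Proposition~\ref{prop:wp} that $\Gamma(G_1,b)$ has a solvable word problem.

Another way to certify a relation is to give a van Kampen diagram, or equivalently
one of the planar pictures used in \cite{PRSS23} to reprove Arkhipov's theorem.
The size needed for such a certificate is measured by the Dehn function, which is
at most quadratic for automatic and $\CAT$ groups.

\begin{theorem}\label{thm:dehn}
    There is a simple graph $G_2$ on $12$ vertices such that the Dehn function of
    $\Gamma(G_2,b)$ is at least cubic for every colouring $b$.
\end{theorem}

Both $G_1$ and $G_2$ can be made planar by deleting one edge, and both have
triangles. The next theorem shows that nonplanarity and short cycles are both
needed. Here $\Gamma(G)$ is the quotient of $\Gamma(G,b)$ by its distinguished
central element $J$.

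\begin{theorem}\label{thm:tame}
    Let $G$ be a connected graph. Suppose that either
    \begin{enumerate}[(a)]
        \item $G$ is planar, or
        \item $G$ has minimum degree at least $d$ and girth at least $g$, where
            $(d,g)$ is $(3,6)$ or $(4,4)$.
    \end{enumerate}
    Then $\Gamma(G,b)$ acts properly and cocompactly on a $\CAT$ complex for every
    $b$. Hence it is of type $\FP_\infty$, has at most quadratic Dehn function,
    and has a solvable word problem. In case (a), $\Gamma(G)$ is a subgroup of
    index two in a right-angled Coxeter group.
\end{theorem}

The conditions in (b) come from \cite{SZ24}, where they are used to find the order
of $J$. That paper also suggests using complexes of groups, as we do. Since $G_1$
and $G_2$ are minors of $K_{14,14}$, which satisfies (b), we get:

\begin{cor}
    None of the following properties of $\Gamma(G)$ is minor-closed: being of type
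    $\FP_3$, having at most quadratic Dehn function, and acting properly and
    cocompactly on a $\CAT$ space.
\end{cor}

The key to Theorem~\ref{thm:main} is that a $4$-cycle of $G$ generates a
reflection group of the Euclidean plane. A nearby triangle of $G$ gives three
commuting involutions, which behave like lines of three different slopes. Any two
of these lines can be moved independently, but the area of the triangle bounded
by all three is an invariant. This is the mechanism behind the groups of Stallings
\cite{Sta63} and Bieri \cite{Bie76}. A related use of it to produce infinitely
many conjugacy classes of finite subgroups appears in \cite{FM91}, and semidirect
products of the kind that arise here are studied in \cite{KM16}. Squier
\cite{Squ87} was the first to use homology to rule out rewriting systems.
Theorem~\ref{thm:dehn} rests on the standard corridor argument for doubles of
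free-by-cyclic groups \cite[Chapter III.$\Gamma$.6]{BH99}. What is new is that
these groups can be realized by graphs. Slofstra's embedding theorem is of no use
for this, since it needs variables that occur in more than two equations.

Section~\ref{sec:groups} contains the definitions, and a way of finding retracts
of graph incidence groups. We prove Theorem~\ref{thm:tame} in
Section~\ref{sec:tame}, Theorem~\ref{thm:main} in Section~\ref{sec:rewriting}, and
Theorem~\ref{thm:dehn} in Section~\ref{sec:dehn}. None of the proofs uses a
computer. Our results do not settle the word problem for general graphs, and we
return to this in Section~\ref{sec:open}.

\section{Graph incidence groups and their retracts}\label{sec:groups}

Graphs are finite, and may have multiple edges but no loops. We write $E(v)$ for
the set of edges incident to a vertex $v$.

\begin{defn}[\cite{PRSS23}]\label{def:group}
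    Given $b : V(G) \arr \Z_2$, the group $\Gamma(G,b)$ is generated by a central
    element $J$ with $J^2=1$ and elements $x_e$, $e \in E(G)$, subject to
    \begin{enumerate}[(1)]
        \item $x_e^2=1$ for all $e \in E(G)$,
        \item $[x_e,x_f]=1$ whenever $e,f \in E(v)$ for some $v \in V(G)$, and
        \item $\prod_{e \in E(v)} x_e = J^{b(v)}$ for all $v \in V(G)$.
    \end{enumerate}
    We set $\Gamma(G) = \Gamma(G,b)/\langle J \rangle$, which does not depend on
    $b$.
\end{defn}

\subsection{Rewriting systems, finiteness conditions, and Dehn functions}

A \emph{finite complete rewriting system} for a group $\Gamma$ is a finite set of
rules $\ell \to r$ over a finite alphabet which is terminating and confluent, and
such that the equations $\ell = r$ present $\Gamma$ as a monoid. We put no
restriction on the alphabet.

The group $\Gamma$ is of \emph{type $\FP_n$} if the trivial module $\Z$ has a
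projective resolution over $\Z\Gamma$ which is finitely generated in degrees at
most $n$. In this case $H^n(\Gamma;\Z_2)$ is finite-dimensional, since it is a
subquotient of the finite-dimensional space of $n$-cochains. Type $\FP_\infty$
means type $\FP_n$ for all $n$.

Given a finite presentation, the \emph{area} of a word representing the identity
is the least number of $2$-cells in a van Kampen diagram for it. The \emph{Dehn
function} sends $n$ to the largest area of such a word of length at most $n$. Its
growth rate does not depend on the presentation.

We use the following published results.

\begin{theorem}\label{thm:facts}\
    \begin{enumerate}[(a)]
        \item A group with a finite complete rewriting system is of type $\FP_3$
            \cite{Squ87}.
        \item Automatic groups \cite{ECH92}, and groups acting properly and
            cocompactly on $\CAT$ spaces \cite[Chapter III.$\Gamma$]{BH99}, are of
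            type $\FP_\infty$. They have at most quadratic Dehn function and
            solvable word problem.
    \end{enumerate}
\end{theorem}

A group $\Lambda$ is a \emph{retract} of $\Gamma$ if there are homomorphisms
$\iota : \Lambda \arr \Gamma$ and $\rho : \Gamma \arr \Lambda$ with
$\rho\iota = \mathrm{id}$. Then $\rho^*$ is injective on cohomology. If both groups
are finitely presented, then the Dehn function of $\Gamma$ grows at least as fast
as that of $\Lambda$. Indeed, applying $\rho$ to a diagram of area $A$ for
$\iota(w)$ shows that $w$ has area $O(A+|w|)$.

\subsection{Graphs with free vertices}

It is easier to design groups if some of the product relations can be left out.

\begin{defn}
    Let $O$ be a connected graph and $U$ a non-empty set of vertices, called the
    \emph{free} vertices. The group $\Lambda(O,U)$ has generators $x_e$,
    $e \in E(O)$, relations (1) and (2) from Definition~\ref{def:group}, and the
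    relations $\prod_{e \in E(v)} x_e = 1$ for $v \notin U$. For $u \in U$ we write
    \begin{equation*}
        r_u = \prod_{e \in E(u)} x_e \in \Lambda(O,U).
    \end{equation*}
    The \emph{double} $D(O,U)$ is the graph consisting of $O$, a disjoint copy
    $O'$ of $O$, and an edge $uu'$ joining each $u \in U$ to its copy.
\end{defn}

\begin{lemma}\label{lem:retract}
    Suppose $G$ contains $D(O,U)$ as a subgraph, and that every edge of $G$
    incident to $V(O) \setminus U$ belongs to $O$. Then $\Lambda(O,U)$ is a retract
    of $\Gamma(G,b)$ for every colouring $b$.
\end{lemma}
\begin{proof}
    For each $v \in V(O) \setminus U$ with $b(v)=1$, choose a path in $O$ from $v$
    to $U$. Let $\epsilon(e) \in \Z_2$ be the parity of the number of chosen paths
    containing $e$. Then $\sum_{e \in E(v)} \epsilon(e) = b(v)$ for all
    $v \in V(O) \setminus U$. These vertices have the same edges in $O$ and in $G$,
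    so $x_e \mapsto J^{\epsilon(e)} x_e$ defines a homomorphism
    $\iota : \Lambda(O,U) \arr \Gamma(G,b)$.

    In the other direction, let $\rho$ send both copies of an edge $e$ of $O$ to
    $x_e$, the edge $uu'$ to $r_u$, and $J$ and all remaining edges to $1$. At
    either copy of a vertex $v$ of $O$, the images of the incident edges lie in the
    elementary abelian group generated by the edges of $O$ at $v$. Their product is
    $1$ if $v \notin U$, and $r_v^2=1$ if $v \in U$. At any other vertex of $G$, all
    the images are trivial. Hence $\rho$ is a homomorphism
    $\Gamma(G,b) \arr \Lambda(O,U)$, and $\rho\iota$ is the identity.
\end{proof}

We will apply Lemma~\ref{lem:retract} to the two graphs in Figure~\ref{fig:graphs}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1,
    closed/.style={circle,draw,fill=black,inner sep=1.6pt},
    free/.style={circle,draw,fill=white,inner sep=1.6pt},
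    every label/.style={font=\small}]
    \begin{scope}
        \node[closed,label=above:$v_1$] (v1) at (-0.8,0) {};
        \node[closed,label=above:$v_2$] (v2) at (0,-0.6) {};
        \node[closed,label=above:$v_3$] (v3) at (0.8,0) {};
        \node[free,label=above:$v_4$] (v4) at (0,0.6) {};
        \node[free,label=left:$w_1$] (w1) at (-2.1,1.3) {};
        \node[free,label=right:$w_2$] (w2) at (0,-1.9) {};
        \node[free,label=right:$w_3$] (w3) at (2.1,1.3) {};
        \draw (v1)--(v2)--(v3)--(v4)--(v1);
        \draw (w1)--(w2)--(w3)--(w1);
        \draw (v1)--(w1) (v2)--(w2) (v3)--(w3);
    \end{scope}
    \begin{scope}[shift={(6,-0.6)}]
        \node[free,label=above:$v_1$] (a1) at (0,0.8) {};
        \node[closed,label=left:$v_2$] (a2) at (-0.9,0) {};
        \node[free,label=below:$v_3$] (a3) at (0,-0.8) {};
        \node[closed,label=right:$v_4$] (a4) at (0.9,0) {};
        \node[free,label=left:$w_2$] (b2) at (-1.7,1.9) {};
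        \node[free,label=right:$w_4$] (b4) at (1.7,1.9) {};
        \draw (a1)--(a2)--(a3)--(a4)--(a1);
        \draw (a2)--(b2)--(b4)--(a4);
        \draw (a1)--(b2);
    \end{scope}
\end{tikzpicture}
\end{center}
\caption{The graphs $O_1$ (left) and $O_2$ (right). Free vertices are white.}
\label{fig:graphs}
\end{figure}

\section{Planar graphs and graphs without short cycles}\label{sec:tame}

The kernel of $\Gamma(G,b) \arr \Gamma(G)$ is finite, so a proper cocompact action
of $\Gamma(G)$ gives one of $\Gamma(G,b)$. For Theorem~\ref{thm:tame} it is
therefore enough to consider $\Gamma(G)$.

Suppose $G$ is a connected graph embedded in the sphere. Let $W$ be the
right-angled Coxeter group with a generator $g_f$ for each face $f$, in which $g_f$
and $g_{f'}$ commute when $f$ and $f'$ are incident to a common vertex. Let $W^+$
be the subgroup of elements of even length. The next statement is familiar for the
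rotation group of a right-angled polyhedron.

\begin{prop}\label{prop:planar}
    There is an isomorphism $\phi : \Gamma(G) \arr W^+$ with
    $\phi(x_e) = g_f g_{f'}$, where $f$ and $f'$ are the faces on the two sides of
    $e$.
\end{prop}
\begin{proof}
    The generators of the faces around a vertex $v$ commute. Each corner at $v$
    contributes the same generator twice to $\prod_{e \in E(v)} \phi(x_e)$. So
    $\phi$ is a homomorphism.

    Fix a face $f_0$, and let $K$ be the group with a generator $k_f$ for each
    face, the relation $k_{f_0}=1$, and the relations $(k_f^{-1}k_{f'})^2=1$ for
    faces incident to a common vertex. The map $k_f \mapsto k_f^{-1}$ is an
    automorphism of $K$. Substituting $g_f = g_{f_0}k_f$ turns the presentation of
    the corresponding semidirect product $K \rtimes \langle g_{f_0} \rangle$ into
    the presentation of $W$. Hence $K = W^+$, with $k_f = g_{f_0}g_f$.

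    For a face $f$, let $h_f \in \Gamma(G)$ be the product of the generators $x_e$
    along a path from $f_0$ to $f$ in the dual graph. This does not depend on the
    path, because the sphere is simply connected and the product around each dual
    face is trivial. If $f$ and $f'$ are incident to $v$, then $h_f^{-1}h_{f'}$ is
    a product of generators in $E(v)$, and so has square $1$. Thus
    $k_f \mapsto h_f$ defines a homomorphism $W^+ \arr \Gamma(G)$. It is inverse to
    $\phi$, since $\phi(h_f) = k_f$, and $h_f^{-1}h_{f'} = x_e$ when $f$ and $f'$
    are the two sides of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
    A right-angled Coxeter group acts properly and cocompactly on a $\CAT$ cube
    complex \cite{Dav08}, so case (a) follows from Proposition~\ref{prop:planar}.

    For case (b), let $A_v$ be the elementary abelian group on the generators
    $x_e$, $e \in E(v)$, modulo their product. Consider the cone, with apex $o$,
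    over the barycentric subdivision of $G$. Put the trivial group at $o$, the
    group $\langle x_e \rangle \iso \Z_2$ at the midpoint of $e$, and $A_v$ at $v$.
    This is a simple complex of finite groups with direct limit $\Gamma(G)$.

    Make each triangle $(o,e,v)$ Euclidean, with angles $\pi/g$ at $o$, $\pi/2$ at
    $e$, and $\pi/2-\pi/g = \pi/d$ at $v$. The links in the local developments are
    as follows.
    \begin{itemize}
        \item At $o$ the link is $G$, with edges of length $2\pi/g$.
        \item At $e$ it is a $4$-cycle, with edges of length $\pi/2$.
        \item At $v$ it is the Cayley graph of $A_v$, with edges of length
            $2\pi/d$. This graph has girth $\min(\deg v,4) \geq d$.
    \end{itemize}
    Every cycle in every link has length at least $2\pi$, so the complex of groups
    is nonpositively curved. By \cite[Theorem II.12.28]{BH99}, it is developable
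    and its development is $\CAT$. The group $\Gamma(G)$ acts on the development
    cocompactly with finite stabilizers.

    The remaining assertions follow from Theorem~\ref{thm:facts}(b).
\end{proof}

\section{A graph incidence group with no complete rewriting system}
\label{sec:rewriting}

Let $O_1$ consist of a $4$-cycle $v_1v_2v_3v_4$, a triangle $w_1w_2w_3$, and the
edges $v_iw_i$ for $i=1,2,3$. Let $U_1 = \{v_4,w_1,w_2,w_3\}$. Then $D(O_1,U_1)$ is
the graph $G_1$ from the introduction, and deleting $v_4v_4'$ leaves a planar
graph.

Write $\Lambda_1 = \Lambda(O_1,U_1)$. We denote the generator of $v_iv_{i+1}$ by
$q_i$, with indices modulo $4$, that of $v_iw_i$ by $y_i$, and that of $w_iw_j$ by
$z_{ij}$. The relations say that all generators have square $1$, that
\begin{equation}\label{eq:square}
    [q_{i-1},q_i]=1 \text{ for all } i, \qquad
    y_i = q_{i-1}q_i \text{ for } i=1,2,3,
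\end{equation}
and that
\begin{equation}\label{eq:triangle}
    z_{12}, z_{23}, z_{13} \text{ commute}, \qquad
    [z_{ij},y_i]=[z_{ij},y_j]=1.
\end{equation}

\subsection{Infinitely many commuting triples}

Set
\begin{equation*}
    \alpha = y_2y_1 = q_2q_4 \quad \text{and} \quad \beta = y_3y_2 = q_3q_1.
\end{equation*}
By \eqref{eq:square}, $q_1$ and $q_3$ commute with $q_2$ and $q_4$, so $\alpha$ and
$\beta$ commute. Note that $\beta\alpha = y_3y_1$.

\begin{lemma}\label{lem:triples}
    For every $n \in \Z$, the element $z^{(n)} = \alpha^n z_{13} \alpha^{-n}$
    commutes with $z_{12}$ and $z_{23}$.
\end{lemma}
\begin{proof}
    By \eqref{eq:triangle}, $z_{12}$ commutes with $\alpha$, $z_{23}$ commutes with
    $\beta$, and $z_{13}$ commutes with $\beta\alpha$. Conjugating
    $[z_{12},z_{13}]=1$ by $\alpha^n$ gives $[z_{12},z^{(n)}]=1$. Since
    $\alpha^n = \beta^{-n}(\beta\alpha)^n$, we also have
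    $z^{(n)} = \beta^{-n} z_{13} \beta^n$. Conjugating $[z_{23},z_{13}]=1$ by
    $\beta^{-n}$ then gives $[z_{23},z^{(n)}]=1$.
\end{proof}

Thus $E_n = \langle z_{12}, z_{23}, z^{(n)} \rangle$ is an elementary abelian
$2$-group. To tell these subgroups apart, we use a geometric quotient of
$\Lambda_1$. Let
\begin{equation*}
    p_1 = (0,0), \quad p_2 = (1,0), \quad p_3 = (1,1), \quad p_4 = (0,1)
\end{equation*}
be the corners of the unit square, and let $\ell_{ij}$ be the line through $p_i$
and $p_j$. Let $Q$ be the group generated by the reflections in the four sides of
the square. Let $M$ be the $\Z_2$-vector space whose basis is the set of all lines
in $\R^2$. The group $Q$ acts on $M$ by permuting this basis.

\begin{lemma}\label{lem:theta}
    There is a homomorphism $\theta : \Lambda_1 \arr M \rtimes Q$ which sends $q_i$
    to the reflection in the side $p_ip_{i+1}$, sends $y_i$ to the half-turn about
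    $p_i$, and sends $z_{ij}$ to $\ell_{ij} \in M$.
\end{lemma}
\begin{proof}
    The reflections in the two sides at $p_i$ commute, and their product is the
    half-turn about $p_i$. This gives \eqref{eq:square}. The group $M$ is abelian of
    exponent two, and a half-turn preserves every line through its centre. This
    gives \eqref{eq:triangle}.
\end{proof}

Write $\theta(g) = (\mu(g), \bar g)$. Then $\mu(gh) = \mu(g) + \bar g\,\mu(h)$, so
$\mu$ is a $1$-cocycle with values in $M$. The isometry $\bar\alpha$ is translation
by $(2,0)$. Hence $\theta$ sends the three generators of $E_n$ to the basis vectors
\begin{equation}\label{eq:lines}
    \ell_{12} = \{Y=0\}, \quad \ell_{23} = \{X=1\}, \quad
    \ell^{(n)} = \{Y = X-2n\}
\end{equation}
of $M$. In particular, $E_n \iso \Z_2^3$. The three lines in \eqref{eq:lines} bound
a right triangle of area $a_n = (2n-1)^2/2$, and the numbers $a_n$, $n \geq 1$, are
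distinct.

\begin{prop}\label{prop:cohomology}
    There are classes $\omega_n \in H^3(\Lambda_1;\Z_2)$, $n \geq 1$, such that for
    all $m,n \geq 1$, the restriction of $\omega_n$ to $E_m$ is non-zero if and
    only if $m=n$.
\end{prop}
\begin{proof}
    Define a trilinear form $t_n$ on $M$ by its values on lines. Set
    $t_n(\ell,\ell',\ell'')=1$ if $\ell$ is horizontal, $\ell'$ is vertical, and the
    three lines bound a triangle of area $a_n$. Set $t_n(\ell,\ell',\ell'')=0$
    otherwise. Elements of $Q$ preserve area, horizontal lines, and vertical lines,
    so $t_n$ is $Q$-invariant. Applying $t_n$ to the cup product
    $\mu \cup \mu \cup \mu$ therefore gives a $3$-cocycle
    \begin{equation*}
        (g,h,k) \mapsto t_n\bigl(\mu(g),\ \bar g\,\mu(h),\ \bar g \bar h\,\mu(k)\bigr)
    \end{equation*}
    with trivial coefficients $\Z_2$. Let $\omega_n$ be its class.

    Let $\xi_1,\xi_2,\xi_3 : E_m \arr \Z_2$ be the coordinates with respect to the
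    basis $z_{12}, z_{23}, z^{(m)}$. For $g \in E_m$ we have $\bar g = 1$ and
    \begin{equation*}
        \mu(g) = \xi_1(g)\ell_{12} + \xi_2(g)\ell_{23} + \xi_3(g)\ell^{(m)}.
    \end{equation*}
    Among ordered triples of these three lines, $t_n$ can be non-zero only on
    $(\ell_{12},\ell_{23},\ell^{(m)})$, and it is non-zero there exactly when $m=n$.
    So the restriction of $\omega_n$ to $E_m$ is $0$ if $m \neq n$, and is
    $\xi_1\xi_2\xi_3$ if $m=n$. The latter class is non-zero, because
    $H^*(E_m;\Z_2)$ is the polynomial ring $\Z_2[\xi_1,\xi_2,\xi_3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Proposition~\ref{prop:cohomology}, the classes $\omega_n$ are linearly
    independent. The vertices of $O_1$ which are not free are $v_1,v_2,v_3$, so
    $\Lambda_1$ is a retract of $\Gamma(G,b)$ by Lemma~\ref{lem:retract}. Hence the
    classes $\rho^*\omega_n$ are linearly independent in $H^3(\Gamma(G,b);\Z_2)$,
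    and $\Gamma(G,b)$ is not of type $\FP_3$. The other assertions follow from
    Theorem~\ref{thm:facts}.
\end{proof}

Inner automorphisms act trivially on cohomology, so the same classes distinguish
the subgroups $\iota(E_n)$ up to conjugacy.

\begin{cor}
    For $G$ as in Theorem~\ref{thm:main}, the group $\Gamma(G,b)$ has infinitely
    many conjugacy classes of subgroups isomorphic to $\Z_2^3$.
\end{cor}

\subsection{The word problem}

We use two standard facts. First, suppose a finitely generated group has a
subgroup of finite index isomorphic to $\Z^k \times F$, with $F$ free. Then
membership in its finitely generated subgroups is decidable. For $\Z^k \times F$
itself see \cite{DV13}; the property passes to finite extensions by taking
Schreier generators. Second, let $A *_C B$ be an amalgamated product of finitely
generated groups. If $A$ and $B$ have solvable word problem, and membership in $C$
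is decidable in both, then by the normal form theorem the word problem and
membership in $A$ are decidable in $A *_C B$.

\begin{prop}\label{prop:wp}
    The group $\Gamma(G_1,b)$ has a solvable word problem for every $b$.
\end{prop}
\begin{proof}
    The relations among the $q_i$ in \eqref{eq:square} are the Coxeter relations of
    $Q$, so we can regard $Q$ as a subgroup of $\Lambda_1$. Let
    $P = \langle y_1,y_2,y_3 \rangle$, which has index two in $Q$. Its translation
    subgroup is $T = \langle \alpha,\beta \rangle \iso \Z^2$. Let $\Lambda'$ be the
    group obtained from $P$ by adjoining the involutions $z_{ij}$ with the relations
    \eqref{eq:triangle}. Then $\Lambda_1 = \Lambda' *_P Q$.

    Put $P_{ij} = \langle y_i,y_j \rangle$, and let $N_{ij}$ be the free product of
    copies of $\Z_2$ indexed by $P/P_{ij}$. Any two of $\alpha$, $\beta$,
    $\beta\alpha$ generate $T$, so $P_{ij}P_{kl} = P$ for distinct pairs $ij$ and
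    $kl$. It follows from \eqref{eq:triangle} that $z_{ij}$ commutes with every
    $P$-conjugate of $z_{kl}$. Comparing presentations, we get
    \begin{equation*}
        \Lambda' = (N_{12} \times N_{23} \times N_{13}) \rtimes P
        \ \subseteq\ L_{12} \times L_{23} \times L_{13},
        \quad \text{where } L_{ij} = N_{ij} \rtimes P.
    \end{equation*}
    The group $T$ is transitive on $P/P_{ij}$, and the stabilizer is its direct
    factor $\langle y_jy_i \rangle$. So
    $N_{ij} \rtimes T \iso \Z \times (\Z_2 * \Z)$, and the first fact applies to
    $L_{ij}$. In particular, $\Lambda'$ has solvable word problem. Since $P$ is a
    retract of $\Lambda'$, membership in $P$ is decidable in $\Lambda'$. By the
    second fact, the word problem and membership in $\Lambda'$ are decidable in
    $\Lambda_1$.

    Now let $H \subseteq \Lambda'$ be generated by the elements $r_u$, $u \in U_1$.
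    These are
    \begin{equation*}
        r_{w_i} = y_i \prod_{j \neq i} z_{ij} \quad (i=1,2,3)
        \qquad \text{and} \qquad r_{v_4} = q_3q_4 = y_1y_2y_3.
    \end{equation*}
    In both $L_{12}$ and $L_{23}$, the product $r_{w_1}r_{w_2}r_{w_3}$ has the same
    image as $r_{v_4}$. If $s_1,s_2,s_3$ and $s_1s_2s_3$ all have square $1$, then
    $s_1s_2$ and $s_2s_3$ commute, and $\langle s_1,s_2,s_3 \rangle$ is virtually
    abelian. Hence the images $B_{12} \subseteq L_{12}$ and
    $B_{23} \subseteq L_{23}$ of $H$ are virtually abelian, and the first fact
    applies to $B_{12} \times B_{23} \times L_{13}$, which contains $H$. To decide
    if an element of $\Lambda'$ lies in $H$, we test whether its first two
    coordinates lie in $B_{12}$ and $B_{23}$, and then test membership in this
    product. So membership in $H$ is decidable in $\Lambda_1$.

    Eliminating the generators of the four edges $uu'$ from the presentation of
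    $\Gamma(G_1)$ leaves two copies of $\Lambda_1$, with each $r_u$ identified with
    its copy. Thus $\Gamma(G_1) = \Lambda_1 *_H \Lambda_1$ has solvable word
    problem. If $J=1$ in $\Gamma(G_1,b)$, we are done. Otherwise, a word which is
    trivial in $\Gamma(G_1)$ is equal in $\Gamma(G_1,b)$ to exactly one of $1$ and
    $J$, and we can find out which by enumerating the consequences of the
    relations.
\end{proof}

\section{Relations with large area}\label{sec:dehn}

Let $O_2$ consist of a $4$-cycle $v_1v_2v_3v_4$, a path $v_2w_2w_4v_4$, and the edge
$v_1w_2$. Let $U_2 = \{v_1,v_3,w_2,w_4\}$, and set $G_2 = D(O_2,U_2)$. The vertices
$v_1,w_2,w_4$ lie on a common face in Figure~\ref{fig:graphs}, so $G_2$ becomes
planar when $v_3v_3'$ is deleted.

Write $\Lambda_2 = \Lambda(O_2,U_2)$. Denote the generators of the edges $v_1v_2$,
$v_2v_3$, $v_3v_4$, $v_4v_1$, $w_2w_4$, $v_1w_2$ by $a$, $y$, $f$, $s$, $u$, $z$
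respectively. The product relations at $v_2$ and $v_4$ identify the other two
generators with $ay$ and $fs$. After eliminating them, $\Lambda_2$ is generated by
these six involutions, with relations
\begin{gather}
    [a,y]=[a,s]=[f,y]=[f,s]=1, \quad aua = yuy, \quad fuf = sus,
        \label{eq:action} \\
    [z,a]=[z,y]=[z,s]=[z,u]=1. \label{eq:z}
\end{gather}
We measure area with respect to this presentation.

Let $F = \langle y \rangle * \langle s \rangle * \langle u \rangle$. The relations
\eqref{eq:action} say that $a$ and $f$ act on $F$ by automorphisms of order two, so
the generators other than $z$, with these relations, present
$\Lambda_0 = F \rtimes (\langle a \rangle * \langle f \rangle)$. This group is a
retract of $\Lambda_2$, by killing $z$. The subgroup $F$ is normal in $\Lambda_2$,
and is centralized by $z$.

The element $\psi = af$ commutes with $y$ and $s$, and
$\psi u \psi^{-1} = (sy)u(ys)$. If $w_n = (uy)^n$, then for $i \geq 0$,
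\begin{equation}\label{eq:growth}
    \psi^i w_n \psi^{-i} = \bigl((sy)^i\, u\, (ys)^i\, y\bigr)^n.
\end{equation}
The right hand side is a reduced word in $F$, of length $n(4i+2)$.

Let $\zeta_n$ be the word $(zfa)^n(af)^n$, which represents $(z\psi^{-1})^n\psi^n$.
Since $z$ centralizes $F$, so does $\zeta_n$. Hence the word
\begin{equation*}
    R_n = \zeta_n\, w_n\, \zeta_n^{-1}\, w_n^{-1},
\end{equation*}
which has length $14n$, represents the identity.

\begin{prop}\label{prop:area}
    The area of $R_n$ is at least $2n^3/3$.
\end{prop}
\begin{proof}
    Take a van Kampen diagram for $R_n$, and map it to the Cayley graph of
    $\Lambda_2$ with the base point going to $1$. Each relator containing $z$ is
    $z^2$ or one of the commutators \eqref{eq:z}, and contains $z$ exactly twice.
    In each such cell, join the midpoints of the two $z$-edges. We get disjoint
    arcs and circles, and the arcs pair up the $2n$ occurrences of $z$ in $R_n$.
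    Each cell is crossed by at most one arc.

    Crossing a cell either leaves the pair of endpoints $\{g,gz\}$ of a $z$-edge
    unchanged, or replaces it by $\{gk,gkz\}$ with $k \in \{a,y,s,u\}$. So if an
    arc crosses $m$ cells and joins $\{g,gz\}$ to $\{g',g'z\}$, then
    \begin{equation}\label{eq:corridor}
        g^{-1}g' \in \{k,kz\}, \text{ where $k$ is a word of length at most $m$ in }
        a,y,s,u.
    \end{equation}
    In particular, $g$ and $g'$ are in the same left coset of
    $L = \langle a,y,s,u,z \rangle$.

    Put $g_i = (z\psi^{-1})^i$. The occurrences of $z$ in $\zeta_n$ map to the edges
    $\{g_i,g_iz\}$ for $0 \leq i < n$. Since $\zeta_n$ commutes with $w_n$, those in
    $\zeta_n^{-1}$ map to the edges $\{w_ng_i, w_ng_iz\}$. We have
    \begin{equation*}
        g_i^{-1} w_n g_i = \psi^i w_n \psi^{-i} \in F,
    \end{equation*}
    so $g_iL = w_ng_iL$. On the other hand, the cosets $g_iL$ are distinct. To see
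    this, kill $F$. The quotient is
    $(\langle a \rangle \times \langle z \rangle) * \langle f \rangle$, and $L$ maps
    into the first factor, which contains no non-zero power of $zfa$.

    It follows that for each $i$ there is an arc from $\{g_i,g_iz\}$ to
    $\{w_ng_i,w_ng_iz\}$. Suppose it crosses $m_i$ cells. Killing $z$ in
    \eqref{eq:corridor}, we see that $\psi^iw_n\psi^{-i}$ is represented in
    $\Lambda_0$ by a word of length at most $m_i$ in $a,y,s,u$. This word has an
    even number of $a$'s. Moving them to the right and cancelling them replaces each
    other letter by at most three letters. By \eqref{eq:growth},
    $3m_i \geq n(4i+2)$. So the number of cells in the diagram is at least
    \begin{equation*}
        \sum_{i=0}^{n-1} \frac{n(4i+2)}{3} = \frac{2n^3}{3}. \qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}]
    By Proposition~\ref{prop:area}, the Dehn function of $\Lambda_2$ is at least
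    cubic. By Lemma~\ref{lem:retract}, $\Lambda_2$ is a retract of $\Gamma(G_2,b)$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} shows that complete rewriting systems, automatic structures,
and cocompact $\CAT$ actions cannot solve the word problem for all graph incidence
groups. It does not produce an unsolvable word problem, and the question raised in
\cite{PRSS23} remains open. A positive answer to either part of the next problem
would show that the word problem is always solvable.

\begin{problem}
    Is every graph incidence group residually finite? Is the Dehn function of every
    graph incidence group bounded by a polynomial?
\end{problem}

For finitely generated groups, residual finiteness is equivalent to having enough
finite-dimensional unitary representations to separate elements, so the first part
is also a question about finite-dimensional strategies. For the second part, we do
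not know a graph whose Dehn function is more than cubic.

Both of our examples use vertices of degree four, and the three commuting families
of involutions in Section~\ref{sec:rewriting} depend on them. Thus our results say
nothing about the cubic graphs considered in the experiments of \cite{PRSS23},
apart from those covered by Theorem~\ref{thm:tame}.

\begin{problem}
    Is $\Gamma(G)$ of type $\FP_\infty$ whenever $G$ has maximum degree three?
\end{problem}

\end{document}
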